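\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sK}{\mathsf K}

\title{Optimal eigenvalue conditions for squares and cubes of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the eigenvalue condition that forces an $(n,d,\lambda)$-graph to contain the $k$th power of a Hamilton cycle for $k=2,3$. It is $\lambda\le\eps d^{k+1/2}/n^{k-1/2}$. In particular, there are graphs with $\lambda=O(d^{5/2}/n^{3/2})=o(d^2/n)$ that have a triangle factor but no square of a Hamilton cycle. This answers a question of Allen, B\"ottcher, H\`an, Kohayakawa and Person. We prove sufficiency for every $k$, under the weaker discrepancy hypothesis conjectured by the same authors. We also show that $\lambda\le\eps d^k/n^{k-1}$ already gives the $k$th power of an almost spanning cycle. The examples come from quadrics. The embedding results use the inheritance of spectral expansion by random vertex subsets, due to Ferber, Han, Mao and Vershynin, inside the common neighborhoods of cliques.
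\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{$k$th power} of a cycle is obtained by joining every two vertices at distance at most $k$ on the cycle. We call it a \emph{$k$-cycle}, and define \emph{$k$-paths} in the same way. If $k+1$ divides $n$, a $k$-cycle on $n$ vertices contains a $K_{k+1}$-factor, and one may ask whether the cycle is really harder to find than the factor. In dense graphs it is not: Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} showed that for large $n$ the minimum degree $kn/(k+1)$, which is needed for the factor, forces a spanning $k$-cycle. In the random graph $G(n,p)$ it is. For $k\ge2$ the threshold for a spanning $k$-cycle is $n^{-1/k}$ \cite{Riordan,KNP}, while the factor appears at $n^{-2/(k+1)+o(1)}$ \cite{JKV}.

We study this comparison in pseudorandom graphs. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency matrix has second singular value at most $\lambda$. Write $p=d/n$, and let $\eps$ denote a small positive constant. Krivelevich and Sudakov \cite{KS} conjectured that $\lambda\le\eps d$ forces a Hamilton cycle. This was proved by Ferber, Han, Mao and Vershynin \cite{FHMV} for $d\ge\log^6n$, and by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} in general. Morris \cite{Morris} proved that $\lambda\le\eps p^kn$ forces a $K_{k+1}$-factor when $k+1$ divides $n$. The exponent $k$ is optimal for $k=2$ by Alon's triangle-free graphs \cite{Alon}, and for $k=3$ by the recent $K_4$-free graphs of Han, Ihringer and Van Maldeghem \cite{HIV}.

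For powers of Hamilton cycles, Allen, B\"ottcher, H\`an, Kohayakawa and Person \cite{ABHKP} showed that $\lambda\le\eps p^{5/2}n$ suffices when $k=2$, and that $\lambda\le\eps p^{3k/2}n$ suffices when $k\ge3$. These are still the best bounds in the literature (see the overview in \cite{AHPT}), and for $k=2,3$ the best obstructions have been the clique-free graphs above. Thus the correct exponent was known to lie in $[2,5/2]$ for squares and in $[3,9/2]$ for cubes. The authors of \cite{ABHKP} asked whether triangle factors and squares of Hamilton cycles require the same amount of pseudorandomness. Given Morris's theorem, their question takes the following form.

\begin{question}\label{question}
Is there $\eps>0$ such that every $(n,d,\lambda)$-graph with $\lambda\le\eps d^2/n$ contains the square of a Hamilton cycle?
\end{question}

They worked with a notion that is weaker than an eigenvalue bound. An $n$-vertex graph is \emph{$(\eps,p,i,j)$-pseudorandom} if $|e(Y,Z)-p|Y||Z||<\eps p|Y||Z|$ for all disjoint vertex sets with $|Y|\ge\eps p^in$ and $|Z|\ge\eps p^jn$. For $k\ge3$ their proof needs both $(\eps,p,k-1,2k-1)$- and $(\eps,p,k,k+1)$-pseudorandomness. They proved the next statement for $k=2$ and conjectured it in general.

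\begin{conjecture}\label{conj}
For all $k\ge2$ and $\alpha>0$ there is $\eps>0$ such that every $(\eps,p,k-1,k)$-pseudorandom graph on $n$ vertices with minimum degree at least $\alpha pn$ contains a spanning $k$-cycle.
\end{conjecture}

Our first result gives a negative answer to Question \ref{question}.

\begin{thm}\label{thm:lower}
Let $k\in\{2,3\}$, let $q\equiv1\pmod4$ be a sufficiently large prime, and let $m$ be a positive integer. There is an $(n,d,\lambda)$-graph with no spanning $k$-cycle such that $m$ divides $n$ and, as $q\to\infty$,
\[
n=(1+o(1))mq^{2k},\qquad d=\left(\tfrac12+o(1)\right)mq^{2k-1},\qquad
\lambda=O\big(mq^{k-1/2}\big)=O\big(p^{k+1/2}n\big).
\]
\end{thm}

For $m=1$ these graphs satisfy $\lambda=O(\sqrt d)$. For $m=k+1$ they have a $K_{k+1}$-factor, by \cite{Morris}. Our second result supplies the matching sufficient condition.

\begin{thm}\label{thm:upper}
Conjecture \ref{conj} is true.
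\end{thm}

By the expander mixing lemma, an $(n,d,\lambda)$-graph with $\lambda<\eps^2p^{k+1/2}n$ is $(\eps,p,k-1,k)$-pseudorandom. So both gaps above are closed.

\begin{cor}\label{cor:main}
For every $k\ge2$ there is $\eps>0$ such that every $(n,d,\lambda)$-graph with $\lambda\le\eps d^{k+1/2}/n^{k-1/2}$ contains a spanning $k$-cycle. For $k=2,3$ this is best possible up to the value of $\eps$.
\end{cor}

We do not know whether the exponent $k+1/2$ is optimal for $k\ge4$. Our last result shows that the extra factor $p^{1/2}$ is needed only to cover the last few vertices.

\begin{thm}\label{thm:almost}
For all $k\ge2$ and $\gamma>0$ there is $\eps>0$ such that, for large $n$, every $(n,d,\lambda)$-graph with $\lambda\le\eps d^k/n^{k-1}$ contains a $k$-cycle on at least $(1-\gamma)n$ vertices.
\end{thm}

This condition is again optimal for $k=2,3$, by \cite{Alon,HIV}.

The tool behind Theorems \ref{thm:upper} and \ref{thm:almost} is the main idea of \cite{FHMV}: bounds on norms of random submatrices \cite{RV,Tropp08} show that a small random vertex subset inherits the spectral ratio of an expander. M\"uyesser \cite{Muy} has used this to obtain expanding reservoirs for Hamilton cycles. In our setting a small random subset need not inherit the hypothesis on the graph itself. We therefore apply the idea to the common neighborhoods of cliques, where there is polynomial room to spare.

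Section \ref{s:outline} sketches the arguments. In Section \ref{s:complexes} we pass from a pseudorandom graph to an expanding complex of cliques, and in Section \ref{s:random} we show that random subsets inherit its expansion. Sections \ref{s:walks} and \ref{s:cover} contain the connecting and covering lemmas. Theorems \ref{thm:upper} and \ref{thm:almost} are proved in Section \ref{s:main}. Section \ref{s:lower}, which can be read on its own, proves Theorem \ref{thm:lower}. A rounding lemma is proved in the Appendix.

\subsection{Notation}

In a graph $G$, we write $\deg(v,Z)$ for the number of neighbors of $v$ in $Z$, and $e(Y,Z)=\sum_{v\in Y}\deg(v,Z)$. The common neighborhood of $S$ is $\Gamma(S)$, with $\Gamma(\emptyset)=V(G)$. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. The all-ones matrix is $J$, and $\|A\|$ is the operator norm of a matrix $A$. For a function $f$, a set $Z$ and a measure $\nu$, put $f(Z)=\sum_{z\in Z}f(z)$ and $\nu(f)=\sum_z\nu(z)f(z)$. We write $x=y\pm z$ for $|x-y|\le z$, and \emph{whp} means with probability tending to one.

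The integer $k\ge2$ is fixed, and constants in $O(\cdot)$ depend only on $k$. Outside Section \ref{s:lower} we use constants
\[
1/n\ll\eps\ll1/C_0\ll\gamma\ll1/k,
\]
each sufficiently small in terms of those to its right. All vertex sets lie in a ground set of size $n$, and we put
\[
D=p^kn,\qquad \ell=\lceil C_0\log(2/p)\rceil,\qquad \kappa=n^{-1/(k+2)}.
\]
We shall see that our hypotheses imply $D\ge n^{1/(k+1)}$, and we assume this in Sections \ref{s:random}--\ref{s:main}. Then $\ell=O(C_0\log n)$, and $(\log n)^{O(1)}/D\le\kappa$. A function is \emph{small} if its values lie in $[0,\kappa]$.

\section{Proof outline}\label{s:outline}

The graphs in Theorem \ref{thm:lower} contain a set $I$ of $O(d)$ vertices such that no $k$-clique in $I$ has a common neighbor outside $I$, apart from one special vertex whose whole neighborhood lies in $I$. A $k$-path starting at that vertex can never leave $I$. We obtain $I$ from the points of a quadric in an orthogonality graph. Such graphs were used to avoid cliques by Alon and Krivelevich \cite{AK}, and the restriction to one square class comes from Bishnoi, Ihringer and Pepe \cite{BIP}. For $k=3$ we must also destroy collinear triangles. We do so with Conlon's random bipartitions of lines \cite{Conlon}, carried out in a $2$-lift \cite{BL} to keep the degrees exact.

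For the embedding results, we first select a family of cliques in which every link is an almost regular spectral expander. A local-to-global argument, similar to the analysis of swap walks in \cite{AJT,DD}, shows that a random $k$-path in this family mixes in $O(\ell)$ steps. By the method of \cite{FHMV}, this remains true inside random sets of density $\ell^{-4}$. We can therefore join many well-distributed pairs of $k$-cliques through such a set. Random walks were used to make connections in graphs by Brada\v c and Janzer \cite{BJ}.

The rest follows the reservoir form of the absorption method \cite{RRS,ABHKP}. We build a $k$-path that can take in any subset of a random set $R$. Its gadgets are versions for $k$-paths of the cycle-based gadgets in \cite{Mont,HMMP,Muy}. As in \cite{FHMV}, we split the remaining vertices into random layers and grow paths by one matching per layer. The matchings have to keep the current ends well distributed, so we make them track a random walk driven by a perfect fractional matching (compare \cite{GGJKO}). Finally, we join all paths and uncovered vertices through $R$ and absorb what is left of $R$.

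\section{Expanding complexes of cliques}\label{s:complexes}

A \emph{complex} $X$ is a nonempty family of sets of size at most $k+1$, called \emph{faces}, that is closed under taking subsets. For a face $S$ let $V_S=\{v\notin S:S+v\in X\}$, and put $V(X)=V_\emptyset$. If $|S|\le k-1$, the \emph{link} of $S$ is the graph on $V_S$ in which the neighborhood of $u$ is $V_{S+u}$. Its adjacency matrix is $A_S$. We write $X[U]$ for the complex of faces contained in $U$.

\begin{defi}
A complex $X$ is an \emph{$(N,\gamma)$-complex} if $|V(X)|=N\ge n/\log^{10}n$ and
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} $|V_S|=(1\pm\gamma)p^{|S|}N$ for every face $S$ with $|S|\le k$;
\item\label{X2} $\|A_S-pJ\|\le\gamma p^{|S|+1}N$ for every face $S$ with $|S|\le k-1$.
\end{enumerate}
\end{defi}

In a graph $G$, call a set $T$ \emph{$(\eta,U)$-typical} if
\[
(1-\eta)^{|T|}p^{|T|}|U|\le|\Gamma(T)\cap U|\le(1+\eta)^{|T|}p^{|T|}|U|.
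\]
If $T$ is $(\eta,U)$-typical and $v\notin T$ has $(1\pm\eta)p|\Gamma(T)\cap U|$ neighbors in $\Gamma(T)\cap U$, then $T+v$ is also $(\eta,U)$-typical. Let $X_\eta$ be the complex of cliques of size at most $k+1$ all of whose subsets of size at most $k$ are $(\eta,V(G))$-typical.

\subsection{Complexes from discrepancy}

Property $(\star)$ below will be used to cover the vertices outside the complex.

\begin{lem}\label{lem:disc}
Let $G$ be an $(\eps,p,k-1,k)$-pseudorandom graph on $n$ vertices. Then $D\ge n^{1/(k+1)}$, and $X=X_{2\eps}$ is an $(N,\gamma)$-complex with $N\ge n-8\eps D$ that has the following property.
\begin{itemize}
\item[$(\star)$] For each $U\subseteq V(X)$ with $|U|\ge\gamma^2pn$ there is a random sequence $y_1,\dots,y_{2k}$ in $U$ in which any $k$ consecutive terms are distinct and form a face. Given the earlier terms, each term is uniform on a set of size at least $\gamma^2D/2$. Each of $(y_k,\dots,y_1)$ and $(y_{k+1},\dots,y_{2k})$ takes any given value with probability $O(p^{-\binom k2}|U|^{-k})$.
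\end{itemize}
\end{lem}

\begin{proof}
\emph{Bounding $D$.} We may assume $p\le1/100$. Some balanced cut contains at least half of the edges, so the average degree is at most $(1+\eps)pn$. Take a set $Z$ of $z=\lceil\eps D\rceil$ vertices of degree at most $3pn$. Fewer than $n/2$ vertices outside $Z$ have no neighbor in $Z$, so $3pnz\ge n/4$. Hence $z>2$ and $\eps D\ge z/2\ge1/(24p)$. Thus $D\ge1/p$, and $D^{k+1}\ge Dp^{-k}=n$.

\medskip
\emph{Property \ref{X1}.} For any two sets, not necessarily disjoint,
\begin{equation}\label{eq:disc}
e(Y,Z)=(1\pm2\eps)p|Y||Z|\qquad\text{if }|Y|\ge4\eps p^{k-1}n\text{ and }|Z|\ge4\eps D.
\end{equation}
Indeed, $e(Y,Z)=4\E\,e(Y\cap W,Z\setminus W)$ for a uniformly random $W\subseteq V(G)$. The hypothesis applies to these disjoint sets except with probability $2e^{-\eps D/4}$. So $e(Y,Z)=(1\pm\eps)p(|Y||Z|-|Y\cap Z|)\pm o(1)$, which gives \eqref{eq:disc}. Consequently, if $|Y|\ge4\eps p^{k-1}n$, then all but at most $8\eps D$ vertices have $(1\pm2\eps)p|Y|$ neighbors in $Y$.

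Taking $Y=V(G)$ gives $N\ge n-8\eps D$. For a face $S$ with $|S|\le k$, take $Y=\Gamma(T)$ for each $T\subseteq S$ with $|T|\le k-1$. We obtain
\begin{equation}\label{eq:loss}
|\Gamma(S)\setminus V_S|=O(\eps D),
\end{equation}
and hence $|V_S|=(1\pm O(\eps))p^{|S|}N$.

\medskip
\emph{Property \ref{X2}.} Let $|S|\le k-1$, $M=A_S-pJ$ and $\Delta=p|V_S|\ge D/2$. Fix $u\in V_S$ and put $Z=V_{S+u}$. For $w\in V_S$,
\[
M^2(u,w)=\big(A_S^2(u,w)-\deg(w,Z)\big)+\big(\deg(w,Z)-p|Z|\big)+p\big(\Delta-|V_{S+w}|\big).
\]
Sum the absolute values over $w$. The first term contributes $O(\eps D|Z|)$, by \eqref{eq:loss} for the faces $S+z$ with $z\in Z$. The third contributes $O(\eps\Delta^2)$. For any $Y\subseteq V_S$, applying \eqref{eq:disc} either to $Y$, or to $V_S$ and $V_S\setminus Y$, gives $|e(Y,Z)-p|Y||Z||\le4\eps\Delta|Z|$. Splitting by sign, the second term contributes at most $8\eps\Delta|Z|$. So all absolute row sums of the symmetric matrix $M^2$ are $O(\eps\Delta^2)$, and $\|M\|=O(\sqrt\eps\Delta)$.

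\medskip
\emph{Property $(\star)$.} Let $X'$ consist of the faces of $X[U]$ of size at most $k$ all of whose subsets of size at most $k-1$ are $(2\eps,U)$-typical. Let $S\in X'$ with $|S|\le k-1$. For $T\subseteq S$ with $|T|\le k-2$ we have $|\Gamma(T)\cap U|\ge4\eps p^{k-1}n$. Together with \eqref{eq:loss}, this shows that $S+u\in X'$ for all but $O(\eps D)$ vertices $u\in\Gamma(S)\cap U$. So the number of extensions of $S$ in $X'$ is within a factor $2$ of $p^{|S|}|U|\ge\gamma^2D$.

Choose $y_i$ uniformly among the extensions of the previous $\min\{i-1,k-1\}$ terms. Each outcome has probability $O\big(p^{-\binom k2}|U|^{-k}(p^{k-1}|U|)^{-k}\big)$, and either half of the sequence has at most $(2p^{k-1}|U|)^k$ completions.
\end{proof}

\subsection{Complexes from eigenvalues}

Under the hypothesis of Theorem \ref{thm:almost}, the estimate \eqref{eq:loss} can fail, and we have to delete some faces.

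\begin{lem}\label{lem:spec}
Let $G$ be an $(n,d,\lambda)$-graph with $p=d/n>0$ and $\lambda\le\eps D$. Then $D\ge n^{1/(k+1)}$, and some family of cliques of $G$ is an $(N,\gamma)$-complex with $N\ge(1-\gamma)n$.
\end{lem}

\begin{proof}
The bound on $D$ is clear if $d>n/2$. Otherwise the trace of the squared adjacency matrix gives $\lambda^2\ge d/2$. Then $D^2\ge pn$, so $D^{2k}\ge Dn^{k-1}$ and $D\ge n^{1/3}$.

The adjacency matrix $A$ of $G$ satisfies $\|A-pJ\|\le\lambda$. Hence, for every set $Z$,
\begin{equation}\label{eq:variance}
\sum_v\big(\deg(v,Z)-p|Z|\big)^2\le\lambda^2|Z|.
\end{equation}
Put $\gamma_j=(6k)^{j-k-1}\gamma$, $\eta=\gamma_0$ and $n_j=p^{\binom j2}n^j$. The complex $X_\eta$ has $O(n_j)$ faces of size $j$. If $S\in X_\eta$ and $|S|\le k-1$, then \eqref{eq:variance} for the sets $\Gamma(T)$ with $T\subseteq S$ shows that at most $O(\eps^2\eta^{-2}p^{k-1}n)\le\eps p^{k-1}n$ vertices $v\in\Gamma(S)$ have $S+v\notin X_\eta$.

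Start with $X=X_\eta$. For a current face $S$ of size $j\le k$, let $Z_S=\{v\in\Gamma(S):S+v\notin X\}$, and call $S$ \emph{poor} if $|Z_S|>\gamma_jp^jn$. While there is a poor face, pick one of minimum size and delete all faces containing it. Let $m_j$ be the number of picked faces of size $j$, so that $m_{k+1}=0$.

Suppose that $S$, of size $j$, is being picked. Every $v\in Z_S$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item $v\in Z_{S-u}$ for some $u\in S$;
\item $S+v$ was picked earlier;
\item $j\le k-1$ and $S+v\notin X_\eta$.
\end{enumerate}
Indeed, if (i) fails, then all proper subsets of the clique $S+v$ are still faces. At most $\eps p^jn$ vertices satisfy (iii), so at least $\gamma_jp^jn/3$ satisfy (i) or at least this many satisfy (ii). By double counting, the latter happens for at most $3(j+1)m_{j+1}/(\gamma_jp^jn)$ faces $S$.

In the former case $S=T+u$ with $\deg(u,Z_T)\ge\gamma_jp^jn/(3k)$. Since $T$ is not poor, $p|Z_T|\le\gamma_jp^jn/(6k)$. For fixed $T$ the set $Z_T$ only grows. Applying \eqref{eq:variance} to $Z_T$ at the last time $T$ occurs in this way, we see that it occurs with at most $(6k\eps/\gamma_j)^2p^{j-1}n$ vertices $u$. Altogether,
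\[
m_j/n_j=O(\eta^{-2})\big(m_{j+1}/n_{j+1}+\eps^2\big)\qquad(0\le j\le k).
\]
It follows that $m_0<1$, so the empty face is never picked.

The final complex has no poor face. This gives $N\ge(1-\gamma_0)n$ and \ref{X1}. The link of $S$ is obtained from $G[V_S]$ by deleting at most $\gamma_kp^{|S|+1}n$ edges at each vertex. Hence $\|A_S-pJ\|\le\lambda+\gamma_kp^{|S|+1}n$, which gives \ref{X2}.
\end{proof}

\section{Random subcomplexes of expanding complexes}\label{s:random}

For a matrix $B$, let $\|B\|_{1\to2}$ be the largest Euclidean norm of a column, let $\|B\|_\infty$ be the largest absolute value of an entry, and let $B[U]$ be the principal submatrix on $U$.

\begin{thm}[{\cite[Corollary 6.8]{FHMV}}]\label{thm:FHMV}
Let $B$ be a symmetric $N\times N$ matrix, and let $U$ be a uniformly random set of $\sigma N\ge1$ indices, where $\sigma\in(0,1)$. For every $r\ge\max\{2,2\log N\}$,
\[
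\big(\E\|B[U]\|^r\big)^{1/r}\le4\sigma\|B\|+24\sqrt{r\sigma}\,\|B\|_{1\to2}+35r\|B\|_\infty.
\]
\end{thm}

Let $X$ be an $(N,\gamma)$-complex. A nonempty set $U\subseteq V(X)$ is \emph{fair} if
\[
\tfrac12p^{|S|}|U|\le|V_S\cap U|\le2p^{|S|}|U|\qquad\text{for all }S\in X\text{ with }|S|\le k.
\]
It is \emph{good} if it is fair and $X[U]$ is a $(|U|,12\gamma)$-complex.

\begin{lem}[Inheritance]\label{lem:inherit}
If $n/\log^{10}n\le m<N$, then a uniformly random $m$-set $U\subseteq V(X)$ is good whp.
\end{lem}

\begin{proof}
There are at most $(n+1)^k$ faces of size at most $k$, and $p^km\ge D/\log^{10}n$. By Chernoff's bound for the hypergeometric distribution, whp all of them satisfy $|V_S\cap U|=(1\pm2\gamma)p^{|S|}m$. This gives fairness and \ref{X1}.

Let $|S|\le k-1$, $\sigma=m/N$ and $\Delta=p^{|S|+1}N$. Extend $A_S-pJ$ by zeros to a matrix $B$ indexed by $V(X)$. Then $\|B\|\le\gamma\Delta$, $\|B\|_{1\to2}\le2\sqrt\Delta$ and $\|B\|_\infty\le1$. Apply Theorem \ref{thm:FHMV} with $r=\log^2n$. By Markov's inequality, with probability at least $1-e^{-r}$,
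\[
\|B[U]\|\le e\big(4\gamma\sigma\Delta+48\sqrt{r\sigma\Delta}+35r\big)\le12\gamma\sigma\Delta.
\]
A union bound over $S$ gives \ref{X2} for $X[U]$.
\end{proof}

\section{Random walks and connections}\label{s:walks}

Throughout this section, $X$ is an $(N,\gamma)$-complex. An \emph{end} is an ordered face of size $k$, and $\bar a$ is the reverse of a sequence $a$. A \emph{walk} is a sequence in which any at most $k+1$ consecutive terms are distinct and form a face. It is a \emph{path} if all its terms are distinct. The two ends of $(y_1,\dots,y_s)$ are $(y_k,\dots,y_1)$ and $(y_{s-k+1},\dots,y_s)$. If $X$ consists of cliques of $G$, then its paths are $k$-paths of $G$.

\subsection{Mixing}

Let $(y_1,\dots,y_{k+1})$ be a uniformly random ordered face of size $k+1$, and let $\pi$ be the law of $(y_1,\dots,y_k)$. By \ref{X1}, an ordered face of size $j$ has $(1\pm O(\gamma))\prod_{i=j}^kp^iN$ extensions to one of size $k+1$. In particular,
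\[
\pi(a)=\pi(\bar a)=(1\pm O(\gamma))p^{-\binom k2}N^{-k},
\]
and each coordinate takes each vertex with probability $(1\pm O(\gamma))/N$.

Let $\sP$ be the Markov kernel that moves an end $a=(a_1,\dots,a_k)$ to $(a_2,\dots,a_k,v)$, with $v$ uniform in $V_a$. It preserves $\pi$. Put
\[
\sT=\sP^k,\qquad \sQ(a,b)=\sT(a,\bar b).
\]
If $\sT(a,b)>0$ then $ab$ is a walk, and if $\sQ(a,b)>0$ then $a\bar b$ is a walk. Since $\pi(a)$ is proportional to $|V_a|$, a stationary walk has the same law as its reverse. So the adjoints in $L^2(\pi)$ are $\sQ^*=\sQ$ and $\sT^*(a,b)=\sT(\bar a,\bar b)$.

\begin{lem}\label{lem:mix}
Each $\sK\in\{\sT,\sT^*,\sQ\}$ has norm at most $1/2$ on the mean-zero functions in $L^2(\pi)$. Moreover, $\sK^s(a,b)=(1\pm\frac1{10})\pi(b)$ for all ends $a,b$ and all $s\ge\ell$.
\end{lem}

\begin{proof}
Let $y,y'$ be two coordinates of $(y_1,\dots,y_{k+1})$. Condition on the values of some other coordinates, which form a face $S$, and put $m=p^{|S|}N$. The joint law of $y,y'$ is $M(u,v)=(1\pm O(\gamma))A_S(u,v)/(pm^2)$, with marginals $x(u)=(1\pm O(\gamma))/m$ on $V_S$. Thus $M-xx^{\top}$ differs from $(A_S-pJ)/(pm^2)$ by a symmetric matrix with absolute row sums $O(\gamma/m)$. By \ref{X2}, $\|M-xx^\top\|=O(\gamma/m)$. So, under this conditioning, every function of $y$ has correlation $O(\gamma)$ with every function of $y'$. Equivalently,
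\begin{equation}\label{eq:corr}
\Var\big(\E[f(y')\mid y]\big)\le O(\gamma^2)\Var f(y')\qquad\text{for all }f.
\end{equation}

Let $F$ be a function on ends that depends only on the last $j\ge1$ coordinates. Put $\Phi=F(y_2,\dots,y_{k+1})$ and $\Phi_i=\E[\Phi\mid y_i,\dots,y_k]$, where $\Phi_{k+1}=\E\Phi$. Then $\Phi_1=(\sP F)(y_1,\dots,y_k)$. For $i\le k-j+1$, once $y_{i+1},\dots,y_k$ are fixed, $\Phi$ is a function of $y_{k+1}$ alone. By \eqref{eq:corr}, $\E(\Phi_i-\Phi_{i+1})^2=O(\gamma^2)\|F\|^2$. Hence $\sP F$ is within $O(\gamma)\|F\|$ of $\Phi_{k-j+2}$. The latter depends only on the last $j-1$ coordinates, and has the same mean as $F$ and no larger norm. As $\sP$ is a contraction, $k$ applications give $\|\sT F\|=O(\gamma)\|F\|$ for every mean-zero $F$. The bounds for $\sT^*$ and $\sQ$ follow.

Finally, $\sK(a,b)\le(2/(p^kN))^k$, so $\sK(a,b)/\pi(b)\le L$ for some $L=O(p^{-k^2})$. The functions $f=\sK(a,\cdot)/\pi(\cdot)$ and $g=\sK(\cdot,b)/\pi(b)$ have mean $1$ and norm at most $\sqrt L$. Therefore $\sK^s(a,b)/\pi(b)=\langle f,\sK^{s-2}g\rangle_\pi=1\pm2^{2-s}L$, and $2^{2-\ell}L\le1/10$.
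\end{proof}

\begin{lem}[Bridges]\label{lem:bridge}
Let $\sK\in\{\sT,\sQ\}$, let $s=4\ell+1$, and let $a,b$ be disjoint ends. There is a random sequence of pairwise disjoint ends $z_0=a,z_1,\dots,z_s=b$ with $\sK(z_{i-1},z_i)>0$ for $1\le i\le s$, such that for all $i$ and all ends $c$,
\[
\PP(z_i=c)\le4\sK^i(a,c)+4(\sK^*)^{s-i}(b,c).
\]
\end{lem}

\begin{proof}
Run the $\sK$-chain from $a$, conditioned on $z_s=b$. For $j\in\{0,\ell,2\ell\}$, compare the joint law of $(z_0,\dots,z_j)$ and $(z_s,\dots,z_{j+\ell})$ with that of a $\sK$-chain from $a$ and an independent $\sK^*$-chain from $b$. The ratio of the probabilities is
\[
\frac{\sK^\ell(z_j,z_{j+\ell})/\pi(z_{j+\ell})}{\sK^s(a,b)/\pi(b)}\le2.
\]
For any two indices we can choose $j$ so that neither lies strictly between $j$ and $j+\ell$. The two independent chains can be generated one vertex at a time, each uniform on a set of size at least $p^kN/2$. So the probability that two of the $z_i$ intersect is $O(\ell^2/(p^kN))\le1/2$. Conditioning on disjointness costs another factor $2$.
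\end{proof}

\subsection{Walks into a good set}

For a good set $U$, we write $\pi_U,\sT_U,\sQ_U$ for the measure and kernels of $X[U]$. Lemmas \ref{lem:mix} and \ref{lem:bridge} apply to them, with $12\gamma$ in place of $\gamma$.

The \emph{walk into $U$} from an end $a$ of $X$ repeatedly appends a uniformly random vertex of $V_S\cap U$, where $S$ consists of the last $k$ terms. For $u\in U$, let $h_u(a)$ be the expected number of times $u$ is appended in the first $k(4\ell+2)$ steps. We will only use pairwise disjoint good sets, so $u$ determines $U$. Note that $h_u(a)=O(\ell/(p^k|U|))$, so even a sum of $O(\ell)$ such values is at most $\kappa$.

For $v\in V(X)\setminus U$, the random \emph{$U$-segment at $v$} is the path $(y_{-k},\dots,y_k)$ with $y_0=v$ obtained as follows. Choose $y_1,\dots,y_k$ and then $y_{-1},\dots,y_{-k}$, each uniformly among the vertices of $U$ that keep the sequence a walk. Then condition on all terms being distinct, which has probability at least $1/2$. Any given vertex of $U$ is used with probability $O(1/(p^k|U|))$.

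A measure $\varphi$ on ends is \emph{$m$-flat} if there are fair sets $U_1,\dots,U_k$ such that $\varphi$ is supported on $U_1\times\dots\times U_k$ and $\varphi(a)\le mp^{-\binom k2}/\prod_i|U_i|$ for all $a$. For example, $m\pi_U$ is $2m$-flat.

\begin{lem}\label{lem:flat}
Let $U$ be a good set.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ is $m$-flat, then $\varphi(h_u)=O(m\ell/|U|)$ for every $u\in U$.
\item Let $R$ be a fair set disjoint from $U$. For either end of the $U$-segment at $v$, the sum of its laws over $v\in R$ is at most $O(|R|)\pi_U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An end has at most $2p^k|U_1|$ predecessors that start in $U_1$, and every transition has probability at most $2/(p^k|U|)$. So one step into $U$ turns $\varphi$ into a $4m$-flat measure, with sets $U_2,\dots,U_k,U$. After $k$ steps the measure is at most $O(m)\pi_U$, and by stationarity it stays so. By fairness, an $O(m)$-flat measure whose last set is $U$ gives mass $O(m/|U|)$ to the ends with last vertex $u$. Now sum over the steps.

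(b) Each outcome of a segment has probability $O\big(p^{-\binom{k+1}2-k^2}|U|^{-2k}\big)$. A given end lies in $O(p^{k+k^2}|R||U|^k)$ outcomes with middle vertex in $R$. The product of these bounds is $O\big(|R|p^{-\binom k2}|U|^{-k}\big)$.
\end{proof}

\subsection{Disjoint connections}

A \emph{random object} is a random variable $\omega$ with finitely many values, each of which has an associated set $V(\omega)$ of at most $\log^2n$ vertices.

\begin{lem}[Disjoint choices]\label{lem:greedy}
Let $\omega_1,\dots,\omega_m$ be random objects, where $m\le n$. Suppose that the functions $q_i(u)=\PP(u\in V(\omega_i))$ are small and that
\begin{equation}\label{eq:collision}
\sum_{j=1}^m\sum_uq_i(u)q_j(u)\le\frac1{20}\qquad\text{for every }i.
\end{equation}
Let $\mathcal F$ be a family of at most $n$ small functions on the values of the objects. Then there are possible values $\omega'_i$ of $\omega_i$, with pairwise disjoint vertex sets, such that
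\[
\sum_if(\omega_i')\le4\sum_i\E f(\omega_i)+\kappa\log^2n\qquad\text{for all }f\in\mathcal F.
\]
\end{lem}

\begin{proof}
At step $j$, if $\omega_j$ avoids all previously used vertices with probability at least $1/2$, draw $\omega_j'$ conditioned on this event. Otherwise stop. If $f$ takes values in $[0,M]$, then given the past, the expectation of $e^{f(\omega'_j)/M}$ is at most $\exp(4\E f(\omega_j)/M)$. So, with probability at least $1-e^{-\log^2n}$, the sum of $f(\omega'_j)$ over the completed steps is at most $4\sum_j\E f(\omega_j)+M\log^2n$.

Whp this holds for all $f\in\mathcal F$ with $M=\kappa$, and for all the functions $\omega\mapsto q_i(V(\omega))$ with $M=\kappa\log^2n$. Then every $\omega_i$ meets the used vertices with probability at most $1/5+\kappa\log^4n<1/2$, so the process does not stop early.
\end{proof}

\begin{lem}[Connecting lemma]\label{lem:connect}
There is $c=c(k)>0$ with the following property. Let $U$ be a good set, and let $(a_i,b_i)$ be at most $n$ pairs of ends outside $U$, with $a_i$ disjoint from $b_i$. Suppose that $\sum_i(h_u(a_i)+h_u(b_i))\le c/\ell$ for every $u\in U$. Then there are pairwise disjoint sequences $w_i$, each of $k(4\ell+2)$ vertices of $U$, such that every $a_iw_i\bar b_i$ is a path.
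\end{lem}

\begin{proof}
Take $k$ steps into $U$ from $a_i$ and, independently, from $b_i$. Condition on the resulting ends $a,b$ being disjoint, which has probability at least $1/2$. Apply Lemma \ref{lem:bridge} with kernel $\sT_U$ from $a$ to $\bar b$, and let $w_i=z_0z_1\cdots z_s$. Then $a_iw_i\bar b_i$ is a path. Since $(\sT_U^*)^j(\bar b,z)=\sT_U^j(b,\bar z)$, we have
\[
\PP(u\in w_i)\le8\big(h_u(a_i)+h_u(b_i)\big)\le\kappa.
\]
The sum in \eqref{eq:collision} is thus at most $k(4\ell+2)\cdot8c/\ell\le1/20$, and Lemma \ref{lem:greedy} applies.
\end{proof}

\section{Covering by long paths}\label{s:cover}

\subsection{Balancing the degrees}

Our paths will pass through many layers, so we first remove the error $\gamma$ from the vertex degrees.

\begin{lem}\label{lem:balance}
The faces of size $k+1$ of an $(N,\gamma)$-complex can be given weights $1\pm O(\gamma)$ so that all vertices have the same weighted degree.
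\end{lem}

\begin{proof}
Let $d(v)$ be the number of these faces that contain $v$, and let $d_0$ be its average. Then $d(v)=(1\pm O(\gamma))d_0$. Give a pair $u,v$ the capacity $c(u,v)=\sum1/|V_S|$, summed over the faces $S$ of size $k$ with $u,v\in V_S$. Let $(y_1,\dots,y_{k+1})$ be a uniformly random ordered face. Since $\sum_{|S|=k}|V_S|=Nd_0$, the capacity of a cut $(Z,Z^c)$ is
\[
\sum_{|S|=k}\frac{|V_S\cap Z||V_S\setminus Z|}{|V_S|}
=Nd_0\,\E\Var\big(\mathbf1_Z(y_{k+1})\mid y_1,\dots,y_k\big)
\ge\tfrac34Nd_0\Var\mathbf1_Z(y_{k+1}).
\]
The inequality is Lemma \ref{lem:mix} for $\sT$ and the centered function $a\mapsto\mathbf1_Z(a_1)$. So the capacity is at least $d_0\min\{|Z|,|Z^c|\}/4$.

The demands $d_0-d(v)$ sum to zero, so their sum over $Z$ is $O(\gamma)d_0\min\{|Z|,|Z^c|\}$ in absolute value. By the max-flow min-cut theorem, there is an antisymmetric function $\tau$ with $|\tau|=O(\gamma)$ and $\sum_u\tau(v,u)c(v,u)=d_0-d(v)$ for every $v$. Set
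\[
w(e)=1+\sum_{v\in e}\ \sum_{u\in V_{e-v}}\frac{\tau(v,u)}{|V_{e-v}|}=1\pm O(\gamma).
\]
Each pair $u,v\in V_S$ moves weight $\tau(v,u)/|V_S|$ from $S+u$ to $S+v$, which does not affect the vertices of $S$. Hence every weighted degree equals $d_0$.
\end{proof}

\subsection{Paths through random layers}

Put $t=\ell^7$ and $\delta=\kappa^{1/6}$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:round}
Let $U_1,\dots,U_t$ be disjoint vertex sets, and let $\nu$ be a measure on sequences $y\in U_1\times\dots\times U_t$. Suppose that $\nu(y_i=v)\le1$ for all $i$ and $v$, and that all conditional probabilities $\nu(y_i=v\mid y_1,\dots,y_{i-1})$ with $i\ge2$ are at most $\kappa$. Given at most $n^2$ small functions $F$ on sequences, there is a set $M$ of pairwise disjoint sequences in the support of $\nu$ such that each of them satisfies $|F(M)-\nu(F)|\le\delta(1+\nu(F))$.
\end{lem}

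\begin{lem}[Covering lemma]\label{lem:cover}
Let $X$ be an $(N,\gamma)$-complex, and let $V'\subseteq V(X)$ have size $N'\ge n/4$. Suppose that $X[V']$ is an $(N',\gamma)$-complex and that $|V_S\cap V'|=(1\pm\gamma)p^{|S|}N'$ for all $S\in X$ with $|S|\le k$. Let $\mathcal F$ and $\mathcal G$ be families of at most $n$ small functions, on ends and on $V'$ respectively. Then there are $O(N/t)$-flat measures $\varphi_1,\varphi_2$ and disjoint $t$-vertex paths in $X[V']$, with set of ends $E$ and uncovered set $Z\subseteq V'$, such that for all $f\in\mathcal F$ and $g\in\mathcal G$,
\[
f(E)\le2\varphi_1(f)+2\varphi_2(f)+\kappa^{1/10},\qquad g(Z)\le\kappa^{1/10}\big(1+g(V')\big).
\]
\end{lem}

\begin{proof}
Weight $X[V']$ by Lemma \ref{lem:balance}, and let $w(S)$ be the total weight of its faces of size $k+1$ containing $S$. For $S\in X[V']$ with $|S|\le k$, define a probability distribution on $V_S\cap V'$ by
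\[
\theta_S(v)=\frac{w(S+v)}{(k+1-|S|)w(S)}\le\frac2{p^{|S|}N'}.
\]
The distribution $\theta_\emptyset$ is uniform. Generate a walk $(y_1,\dots,y_t)$ by starting at any position and adding terms on the left or right in any fixed order. Each new term is drawn from $\theta_S$, where $S$ consists of the nearest $k$ terms already drawn, or of all of them if there are fewer. Whatever the order, the probability of $y$ telescopes to
\[
\rho(y)=\frac{\prod_{i=1}^{t-k}w(\{y_i,\dots,y_{i+k}\})}{(k+1)!\,w(\emptyset)\prod_{i=2}^{t-k}w(\{y_i,\dots,y_{i+k-1}\})}.
\]

Place each vertex of $V'$ in one of $t$ layers $U_1,\dots,U_t$, independently and uniformly. By the bounds of Chernoff and Hoeffding, we may fix an outcome in which every layer is fair in $X$ and has size at most $2N'/t$, and $\theta_S(U_i)=(1\pm\delta)/t$ for all $S$ and $i$. On $U_1\times\dots\times U_t$ define
\[
\nu(y)=\frac{N'}t\Big(\frac t{1+\delta}\Big)^t\rho(y).
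\]
Fix the terms in an interval of positions, and sum out the others from the outside in. Each summation contributes a factor $(1\pm\delta)/t$. This has three consequences:
\begin{enumerate}[label=(\roman*)]
\item $1-2t\delta\le\nu(y_i=v)\le1$ for every $v\in U_i$;
\item $\nu(y_i=v\mid y_1,\dots,y_{i-1})\le4t/(p^kN')\le\kappa$;
\item the images $\varphi_1,\varphi_2$ of $\nu$ under the two end maps are at most $(N'/t)(2t/N')^kp^{-\binom k2}$ everywhere, and so are $O(N/t)$-flat.
\end{enumerate}
Apply Lemma \ref{lem:round} to the functions $f\in\mathcal F$ evaluated at either end, and to the functions $y\mapsto g(y_i)$ with $g\in\mathcal G$ and $i\le t$. The bound on $f(E)$ follows. By (i), $g(Z\cap U_i)\le2t\delta g(U_i)+\delta(1+g(U_i))$, and summing over $i$ gives the bound on $g(Z)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:almost}}\label{s:main}

Both theorems follow from one statement.

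\begin{thm}\label{thm:general}
Let $X$ be an $(N,\gamma)$-complex of cliques in an $n$-vertex graph $G$, where $N\ge n/2$ and $D\ge n^{1/(k+1)}$. Let $B\subseteq V(G)\setminus V(X)$ be a set of at most $8\eps D$ vertices, each with at least $8\gamma pn$ neighbors in $V(X)$. If $B\ne\emptyset$, assume also that $X$ has property $(\star)$. Then $G$ contains a $k$-cycle with vertex set $V(X)\cup B$.
\end{thm}

For Theorem \ref{thm:almost}, we may assume that $\gamma$ is small, and use Lemma \ref{lem:spec} with $B=\emptyset$. For Theorem \ref{thm:upper}, take $\gamma\le\alpha/16$ and use Lemma \ref{lem:disc} with $B=V(G)\setminus V(X)$. This proves the theorem for all $n$ above some $n_0$. Decreasing $\eps$ only strengthens its hypothesis. Once $\eps<1/n_0$, a pseudorandom graph on at most $n_0$ vertices is complete, since the definition applies to single vertices.

\begin{proof}[Proof of Theorem \ref{thm:general}]
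We follow the plan of Section \ref{s:outline}.

\subsection{Choosing the random sets}

Take uniformly random disjoint subsets $W_0,W_1,W_2,R_1,R_2$ of $V(X)$, with $|W_i|=\lfloor\gamma N\rfloor$ and $|R_i|=\lfloor N/\ell^4\rfloor$. By Lemma \ref{lem:inherit} and Chernoff's bound, we may fix an outcome such that
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} all five sets are good;
\item\label{P2} every vertex of $B$ has at least $\gamma^2pn$ neighbors in $W_0$.
\end{enumerate}
Put $R=R_1\cup R_2$. Call a set $E$ of ends \emph{light} if $h_u(E)=O(\ell^{-2})$ for every $u\in R_2$.

\subsection{Covering $B$}

\begin{claim}\label{claim:B}
There are disjoint $k$-paths in $G$, one through each $v\in B$ and otherwise inside $W_0$, whose ends are ends of $X$ and form a light set.
\end{claim}

\begin{proof}
For $v\in B$, apply $(\star)$ to the neighborhood of $v$ in $W_0$, using \ref{P2}, and form the sequence $y_1\cdots y_k\,v\,y_{k+1}\cdots y_{2k}$. Extend it from each end by $\ell$ steps of $\sT_{W_0}$. Every vertex other than $v$ is drawn uniformly from at least $\gamma^2D/2$ options, so all vertices are distinct with probability at least $1/2$. Conditioning on this gives a random $k$-path $\omega_v$. Let $V(\omega_v)$ be its set of vertices in $W_0$. The function $q_v(u)=\PP(u\in V(\omega_v))$ is small.

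Before the conditioning, let $f_i$ be the density, with respect to $\pi_{W_0}$, of the end reached after $i$ steps on one side. By $(\star)$, $f_0=O((\gamma p)^{-k})$ everywhere, so its norm in $L^2(\pi_{W_0})$ is $O((\gamma p)^{-k/2})$. Lemma \ref{lem:mix} gives $\|f_i\|\le1+2^{-i}\|f_0\|$. By Jensen's inequality, the law of any one coordinate of this end has Euclidean norm $O(\|f_i\|/\sqrt{|W_0|})$. Summing over all positions, we get
\[
\sum_uq_v(u)^2=O\Big(\frac{\ell^2+(\gamma p)^{-k}}{\gamma n}\Big).
\]
Now $|B|\le8\eps p^kn$, and $p^k\ell^7$ is bounded in terms of $C_0$ and $k$. By the Cauchy--Schwarz inequality, the sum in \eqref{eq:collision} is $O\big(\eps(p^k\ell^2+\gamma^{-k})/\gamma\big)\le1/20$.

Each end of $\omega_v$ has law at most $3\pi_{W_0}$, by Lemma \ref{lem:mix}. For $u\in R_2$, Lemma \ref{lem:flat}(a) bounds the expected sum of $h_u$ over the ends of all the $\omega_v$ by $O(|B|\ell/|R_2|)=O(\eps p^k\ell^5)=O(\ell^{-2})$. Apply Lemma \ref{lem:greedy} with the functions that sum $h_u$ over the two ends of a path.
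\end{proof}

\subsection{Building the absorbing path}

\begin{claim}\label{claim:absorber}
There are a set $A\subseteq W_1\cup W_2$ and two disjoint ends such that, for every $R'\subseteq R$, some path with these ends has vertex set $A\cup R'$.
\end{claim}

\begin{proof}
For $v\in R$, let $\bar b\,v\,a$ be the random $W_1$-segment at $v$. Given this segment, apply Lemma \ref{lem:bridge} with kernel $\sQ_{W_1}$ from $z_0=\bar a$ to $z_s=\bar b$, where $s=4\ell+1$. We obtain disjoint ends $z_0,\dots,z_s$ in $W_1$ such that
\begin{equation}\label{eq:junctions}
z_0\bar z_1,\quad z_1\bar z_2,\quad\dots,\quad z_{s-1}\bar z_s,\quad z_s\,v\,\bar z_0
\end{equation}
are paths. Let $\omega_v=(z_0,\dots,z_s)$. It uses any given vertex with probability $O(\ell/(p^k|W_1|))\le\kappa$.

By Lemmas \ref{lem:flat}(b) and \ref{lem:bridge} and stationarity, for each $i$ the laws of $z_i$ sum over $v\in R$ to at most $O(|R|)\pi_{W_1}$. So the sum in \eqref{eq:collision} is $O(\ell^2|R|/|W_1|)=O(\ell^{-2}/\gamma)$. By Lemma \ref{lem:flat}(a), for $u\in W_2$ the expectation of $\sum_v\sum_ih_u(\bar z_i)$ is $O(\ell^2|R|/|W_2|)=O(\ell^{-2}/\gamma)$ as well. Since $1/C_0\ll\gamma$, Lemma \ref{lem:greedy} gives disjoint values of the $\omega_v$ for which each of these sums is at most $c/\ell$. By Lemma \ref{lem:connect}, we may join the ends $\bar z_i$ in pairs through $W_2$, in any pattern.

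Read indices modulo $s+1=2r$, where $r=2\ell+1$ is odd. For each $v$, join $\bar z_{2j}$ to $\bar z_{2j+3}$ for $1\le j\le r-1$. Also order $R$, and join the end $\bar z_0$ of each vertex but the last to the end $\bar z_3$ of the next. Let $A$ consist of the vertices of all the $z_i$ and all these connections.

Fix $v$, and imagine that $\bar z_0$ is also joined to $\bar z_3$. First use the paths in \eqref{eq:junctions} between indices $2j$ and $2j+1$. One such path followed by a connection leads from $2j+1$ through $2j$ to $2j+3$. This gives a single cycle through all the $z_i$, which avoids $v$. Next use instead the paths between $2j-1$ and $2j$. Now we are led from $2j-1$ to $2j+3$. As $r$ is odd, this again gives a single cycle, and it contains $v$. Removing the imagined connection leaves two paths with ends $\bar z_0,\bar z_3$ whose vertex sets differ exactly in $v$. Choose the second when $v\in R'$ and the first otherwise.
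\end{proof}

\subsection{Covering the remaining vertices}

Let $V'$ be obtained from $V(X)$ by removing $A$, $R$ and the paths of Claim \ref{claim:B}. By \ref{P1}, this removes at most $10\gamma p^{|S|}N$ vertices from each $V_S$. Passing to a principal submatrix does not increase the norm. So $V'$ is fair, and it satisfies the hypotheses of Lemma \ref{lem:cover} with $O(\gamma)$ in place of $\gamma$.

For $v\in V'$, let $\omega_v$ be the random $R_1$-segment at $v$, with ends $a_v,b_v$, and let $V(\omega_v)$ be its set of vertices in $R_1$. Define small functions on $V'$ by
\[
g_u(v)=\PP(u\in V(\omega_v))\quad(u\in R_1),\qquad
g_u(v)=\E\big[h_u(a_v)+h_u(b_v)\big]\quad(u\in R_2).
\]
By Lemma \ref{lem:flat}, $g_u(V')=O(\ell N/|R_1|)=O(\ell^5)$ for every $u\in R$.

Apply Lemma \ref{lem:cover} with $\mathcal F=\{h_u:u\in R_2\}$ and $\mathcal G=\{g_u:u\in R\}$. By Lemma \ref{lem:flat}(a), the set $E$ of ends of the resulting paths satisfies
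\[
h_u(E)=O\Big(\frac{N\ell}{t|R_2|}\Big)+\kappa^{1/10}=O(\ell^{-2})\qquad(u\in R_2),
\]
so it is light. The uncovered set $Z$ satisfies $g_u(Z)\le\ell^{-2}$ for all $u\in R$. Hence, for the objects $\omega_v$ with $v\in Z$, the sum in \eqref{eq:collision} is at most $2k\ell^{-2}$. Lemma \ref{lem:greedy} gives disjoint segments at the vertices of $Z$ whose ends also form a light set.

\subsection{Closing the cycle}

Consider the paths of Claim \ref{claim:B}, the path on $A$ from Claim \ref{claim:absorber}, the paths from Lemma \ref{lem:cover} and the segments at $Z$. They are disjoint, avoid $R_2$, and cover all of $V(X)\cup B$ outside $R$. For every $u\in R_2$, the sum of $h_u$ over their ends is $O(\ell^{-2})+2\kappa\le c/\ell$. Arrange them cyclically and join consecutive ones through $R_2$ by Lemma \ref{lem:connect}. This gives a $k$-cycle that misses only some set $R'\subseteq R$. Replacing the path on $A$ by the path on $A\cup R'$ completes the proof.
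\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{s:lower}

Let $k\in\{2,3\}$, and let $q\equiv1\pmod4$ be a large prime. We use three known results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The edges of a bipartite graph with maximum degree $\Delta\ge2$ can be given signs so that the signed adjacency matrix has norm at most $2\sqrt{\Delta-1}$ \cite{MSS}.
\item\label{F2} If $N$ is large and even and $\sqrt N\le r\le N/2$, then there is an $(N,r,O(\sqrt r))$-graph, since a random $r$-regular graph is one whp \cite{TY}.
\item\label{F3} Let $Z_i$ be independent symmetric $N\times N$ matrices with $\E Z_i=0$ and $\|Z_i\|\le R$, and put $v=\|\sum_i\E Z_i^2\|$. Then $\PP(\|\sum_iZ_i\|\ge x)\le2N\exp\big(-x^2/(2v+2Rx/3)\big)$ for $x>0$ \cite[Theorem 1.4]{Tropp12}.
\end{enumerate}

\subsection{The quadric}

Equip $\mathbb F_q^{2k+1}$, with basis $e_0,\dots,e_{2k}$, with the nondegenerate quadratic form
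\[
\psi(x)=x_0^2+x_1x_{k+1}+\dots+x_kx_{2k}.
\]
Orthogonality refers to the associated bilinear form. \emph{Points} and \emph{lines} are subspaces of dimension one and two. Let $P_0$ be the set of points on which $\psi$ vanishes, and let $P_1$ be the set of points $\langle x\rangle$ with $\psi(x)$ a nonsquare. The form $\psi-x_0^2$ takes each nonzero value $q^{2k-1}-q^{k-1}$ times on $\mathbb F_q^{2k}$. Summing over $x_0$ gives
\begin{equation}\label{eq:counts}
|P_0|=\frac{q^{2k}-1}{q-1},\qquad |P_1|=\frac{q^k(q^k-1)}2.
\end{equation}

\begin{lem}\label{lem:trap}
No point of $P_1$ is orthogonal to $k$ linearly independent, pairwise orthogonal points of $P_0$.
\end{lem}

\begin{proof}
The $k$ points span a $k$-dimensional space on which $\psi$ vanishes. By Witt's theorem, we may assume that it is $\langle e_1,\dots,e_k\rangle$. Its orthogonal space is $\langle e_0,e_1,\dots,e_k\rangle$, where $\psi(x)=x_0^2$ is a square.
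\end{proof}

Let $H$ be the graph on $P_0\cup P_1$ in which two distinct points are adjacent if they are orthogonal and at least one lies in $P_0$. By Witt's theorem, the isometries of $\psi$ act transitively on $P_0$ and on $P_1$. So every point of $P_0$ has the same number $a$ of neighbors in $P_0$ and the same number $c$ in $P_1$, and every point of $P_1$ has the same number $b$ of neighbors.

On $e_k^\perp=\{x_{2k}=0\}$, the form $\psi$ does not involve $x_k$, and it is the form with parameter $k-1$ in the other variables. Using \eqref{eq:counts} with $k-1$ in place of $k$, and then $b|P_1|=c|P_0|$, we find
\[
a=\frac{q(q^{2k-2}-1)}{q-1},\qquad c=\frac{q^k(q^{k-1}-1)}2,\qquad b=\frac{(q^k+1)(q^{k-1}-1)}{q-1}.
\]
In particular, $a-b=q^{k-1}-1$. Put $d=a+c=(\frac12+o(1))q^{2k-1}$. Then $d\le|P_0|$, and $d$ is even because $q\equiv1\pmod4$.

Let $\Lambda$ be the $0/1$ orthogonality matrix of all points, including the diagonal. Counting the points in one and in two hyperplanes shows that $\Lambda^2$ is $q^{2k-1}$ times the identity plus a multiple of $J$. Thus $\|\Lambda f\|_2=q^{k-1/2}\|f\|_2$ whenever $f$ sums to zero. The nonzero blocks of the adjacency matrix $A_H$ are blocks of $\Lambda$, apart from the diagonal on $P_0$. Hence
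\begin{equation}\label{eq:base}
|f^\top A_Hf|=O(q^{k-1/2})\|f\|_2^2\qquad\text{if }f(P_0)=f(P_1)=0.
\end{equation}

\subsection{Removing collinear triangles}

\begin{lem}\label{lem:sign}
There is a signing $\sigma\colon E(H)\to\{\pm1\}$ whose signed adjacency matrix has norm $O(q^{k-1/2})$, such that the product of the signs on any three collinear, pairwise adjacent points of $P_0$ is $-1$.
\end{lem}

\begin{proof}
Sign the edges between $P_0$ and $P_1$ using \ref{F1}. They contribute $O(\sqrt d)$ to the norm.

Every edge inside $P_0$ lies on a unique line $L$, and the $q+1$ points of $L$ form a clique in $P_0$. For each such $L$, choose independent uniform signs $\xi_L(v)$ for $v\in L$, and put $\sigma(vw)=-\xi_L(v)\xi_L(w)$. The product on any triangle in $L$ is $-1$.

The signed matrix on $P_0$ is $\sum_LZ_L$, where $Z_L=\mathrm{Id}_L-\xi_L\xi_L^\top$ and $\mathrm{Id}_L$ is the coordinate projection onto $L$. We have $\E Z_L=0$, $\|Z_L\|=q$ and $\E Z_L^2=q\,\mathrm{Id}_L$. Each point lies on $a/q$ of these lines, so $\|\sum_L\E Z_L^2\|=a=O(q^{2k-2})$. By \ref{F3}, the norm exceeds $q^{k-1/2}$ with probability at most $2|P_0|e^{-\Omega(\sqrt q)}<1$.
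\end{proof}

Put $I=P_0\times\{\pm1\}$ and $Y=P_1\times\{\pm1\}$. Define a graph $G_0$ on $I\cup Y$ as follows. Join $(v,i)$ to $(w,j)$ when $vw\in E(H)$ and $ij=\sigma(vw)$. Inside $Y$, add a $(|Y|,d-b,O(\sqrt d))$-graph, which exists by \ref{F2}. Then $G_0$ is $d$-regular.

\begin{lem}\label{lem:G0}
The second singular value of $G_0$ is $O(q^{k-1/2})$, and no $k$-clique of $G_0[I]$ has a common neighbor in $Y$.
\end{lem}

\begin{proof}
On vectors that are constant on $I$ and on $Y$, the adjacency matrix acts as $\left(\begin{smallmatrix}a&d-a\\ b&d-b\end{smallmatrix}\right)$. Its eigenvalues there are $d$ and $a-b=q^{k-1}-1$.

Now let $x$ sum to zero on both $I$ and $Y$. The edges inside $Y$ contribute $O(\sqrt d)\|x\|_2^2$ to the quadratic form of $G_0$ at $x$. Write $x(v,i)=f(v)+ig(v)$ for $i=\pm1$, so that $\|x\|_2^2=2\|f\|_2^2+2\|g\|_2^2$ and $f(P_0)=f(P_1)=0$. The other edges contribute $2f^\top A_Hf+2g^\top A_\sigma g$, where $A_\sigma$ is the signed adjacency matrix. By \eqref{eq:base} and Lemma \ref{lem:sign}, this is $O(q^{k-1/2})\|x\|_2^2$ in absolute value.

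A $k$-clique in $I$ projects to $k$ distinct, pairwise orthogonal points of $P_0$. For $k=2$ they are linearly independent. For $k=3$ the product of the signs on their triangle is $+1$, so they are not collinear and are again independent. A common neighbor in $Y$ would contradict Lemma \ref{lem:trap}.
\end{proof}

\subsection{Adding a trapped vertex}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The graph $G_0[I]$ is $a$-regular, so a maximal matching in it has at least $|I|/4\ge d/2$ edges. Delete a matching of $d/2$ edges inside $I$, and join their $d$ endpoints to a new vertex $u$. The resulting graph $G$ is $d$-regular and has $2|P_0|+2|P_1|+1=(1+o(1))q^{2k}$ vertices. Its adjacency matrix differs from that of $G_0$ with an added isolated vertex by a matrix of norm at most $1+\sqrt d$. By Weyl's inequality and Lemma \ref{lem:G0}, its second singular value is $O(q^{k-1/2})$.

Replace each vertex of $G$ by $m$ independent copies and each edge by a complete bipartite graph. This multiplies the order, the degree and the nonzero singular values by $m$. So the new graph has the stated parameters.

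Suppose that it has a spanning $k$-cycle $x_0x_1x_2\cdots$, where $x_0$ is a copy of $u$. Let $x_j$ be the first copy of a vertex of $Y$. All neighbors of $u$ lie in $I$, so $j>k$. The vertices $x_{j-k},\dots,x_{j-1}$ are adjacent to $x_j$, so none is a copy of $u$. They are therefore copies of the vertices of a $k$-clique of $G_0[I]$ with a common neighbor in $Y$. This contradicts Lemma \ref{lem:G0}.
\end{proof}

\appendix
\section{Rounding fractional matchings}

We begin with the bipartite case. It is a version of the rounding results in \cite{AFK,CVZ}, and we prove it in the form we need. Put $\eta=\kappa^{1/5}$.

\begin{lem}\label{lem:bip}
Let $x$ be a fractional matching in a bipartite graph with at most $n$ vertices in each part. Given at most $n^3$ small functions $f$ on the edges, there is a matching $M$ in the support of $x$ such that each of them satisfies $|f(M)-x(f)|\le\eta(1+x(f))$.
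\end{lem}

\begin{proof}
Choose $r$ with $n^2\le2^r<2n^2$, and let $H_r$ be the multigraph with $\lfloor2^rx(e)\rfloor$ copies of each edge $e$. We construct $H_r\supseteq\dots\supseteq H_0$, where $H_i$ has maximum degree at most $2^i$. For a given $f$, write $s_i=2^{-i}f(E(H_i))$, so that $|s_r-x(f)|\le\kappa$.

Given $H_i$ with $i\ge1$, pair up the edges at each vertex, leaving at most one unpaired. The pairs at the two sides form two matchings on the set $E(H_i)$, so their union consists of paths and even cycles. Delete each element of $E(H_i)$ independently with probability $\xi=\kappa^{1/4}$. Whp every remaining component has at most $h=\lceil\xi^{-1}\log^2n\rceil$ elements. By Hoeffding's inequality, the deletion lowers $s_i$ by at most $2\xi(1+s_i)$, except with probability $e^{-\xi^2/\kappa}$. Fix an outcome with these properties for all $f$.

In each component, keep one of its two color classes, independently and uniformly. This defines $H_{i-1}$. At most one edge of every pair survives, so the maximum degree is at most $2^{i-1}$. The mean of $s_{i-1}$ is the lowered value of $s_i$. The contributions of the components to $s_{i-1}$ have ranges whose squared lengths sum to at most $4h\kappa s_i$. So $s_{i-1}$ is within $\xi(1+s_i)$ of its mean, except with probability $2e^{-\xi^2/(h\kappa)}$.

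We can thus ensure that $|s_{i-1}-s_i|\le3\xi(1+s_i)$ for all $f$. After $r=O(\log n)$ rounds, $M=E(H_0)$ is the required matching.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
For each $j\ge2$ and $v\in U_j$, add to the family the small function $F^v(y)=\nu(y_j=v\mid y_1,\dots,y_{j-1})$. It satisfies $\nu(F^v)=\nu(y_j=v)\le1$. For a prefix $z$ of positive measure, let $F(z)$ be the $\nu$-average of $F$ over the sequences that extend $z$.

We construct sets $M_i$ of disjoint prefixes of length $i$ and positive measure. Put $s_0(F)=\nu(F)$ and $s_i(F)=F(M_i)$. We maintain $s_i(F^v)\le1$ for all $v$.

Given $M_i$ with $i\ge1$, give the pair $(z,v)\in M_i\times U_{i+1}$ the weight $(1-2\eta)\nu(y_{i+1}=v\mid z)$. The total weight at $z$ is $1-2\eta$, and at $v$ it is $(1-2\eta)s_i(F^v)$, so this is a fractional matching. For $i=0$, join each $v\in U_1$ to its own copy of the empty prefix, with weight $(1-2\eta)\nu(y_1=v)$. In both cases the function $(z,v)\mapsto F(zv)$ has weighted sum $(1-2\eta)s_i(F)$. Lemma \ref{lem:bip} gives $M_{i+1}$ with
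\[
s_{i+1}(F)=(1-2\eta)s_i(F)\pm\eta\big(1+s_i(F)\big)\qquad\text{for all }F.
\]
In particular, $s_i(F)\le1$ implies $s_{i+1}(F)\le1$, so the construction continues. At the end, $1+s_t(F)=(1\pm3\eta)^t(1+\nu(F))$. Since $6t\eta\le\delta$, we may take $M=M_t$.
\end{proof}

\end{document}
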